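\documentclass[10pt,a4paper]{article}
\usepackage[hscale=0.7,vscale=0.75]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[square]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\la}{\leftarrow}
\newcommand{\SE}{\mathit{SE}}
\newcommand{\UE}{\mathit{UE}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\title{The Expressive Power of Dual-normal Logic Programs -- a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A disjunctive logic program is \emph{dual-normal} if only its
constraints may have more than one positive body atom. Fichte,
Truszczy\'nski and Woltran determined which sets arise as the
SE-models, and which as the UE-models, of such a program. We give a
short, self-contained proof of both characterizations. We take all
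dual-normal rules that a given set does not violate, and prove one
lemma about this program. Two choices of a rule head in that lemma
give the two characterizations. For UE-models a head with one atom
suffices, so the proof also yields a stronger result: every
dual-normal program is uniformly equivalent to a dual-normal program
without disjunction.
\end{abstract}

\section{Introduction}

In Answer Set Programming, two programs with the same answer sets may
behave differently once further rules are added. Their behavior under
the addition of arbitrary rules is captured by their
SE-models~\citep{LPV01,Turner01}, and their behavior under the addition
of facts by their UE-models~\citep{EF03}. The expressive power of a
class of programs can therefore be measured by the sets of SE- and
UE-models that its members have. \citet{EFPTW13} described these sets
for disjunctive and for normal programs.

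\citet{FTW15} did the same for \emph{dual-normal} programs. Their paper
also contains translations and complexity results, which we do not
revisit. We take as its main theorem the following characterization
(Theorems~5--8 of the arXiv version; the terms are defined below).

\begin{quote}\itshape
A set of SE-interpretations is the set of SE-models of a dual-normal
program if and only if it is complete and closed under here-union. It
is the set of UE-models of a dual-normal program if and only if it is
UE-complete and splittable.
\end{quote}

Their proof is the only one we know of, and most of its work lies in
the two ``if'' parts. For SE-models, it builds a rule to exclude each
unwanted pair. To do so, it partitions the wanted pairs in several
ways, selects witness atoms for each part, and checks the resulting
rule case by case against a four-part satisfaction criterion. For
UE-models, it enlarges the given set to its SE-closure, proves that the
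closure is complete, realizes it by the first construction, and then
determines the UE-models of the resulting program.

\paragraph{Main Contributions}
We replace both constructions by one lemma. Our program consists of
\emph{all} dual-normal rules that no wanted pair violates, so the
wanted pairs are its SE-models by definition. A rule missing from this
program is violated by some wanted pair, and the lemma takes the union
of a few pairs obtained in this way. Given an SE-model $(X,Z)$, we use
rules with head $Z\setminus X$ for the first characterization and rules
with head $\{a\}$, where $a\in Z\setminus X$, for the second. Neither
``if'' part depends on the other, and no outside result is used in
either direction.

Since the second argument involves no disjunctive rule, it realizes
every UE-complete and splittable set by a \emph{singular} program, one
that is normal as well as dual-normal. To our knowledge this
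strengthening is new.

Several ingredients come from earlier work. Taking all valid clauses of
a given shape is the standard way to form the Horn approximation of a
set of models~\citep{DP92,SK96}, and our lemma adapts, in dual form,
the classical link between Horn clauses and closure under
intersection~\citep{McKinsey43}. The constraint and the negative body
used in its proof occur in the countermodel construction of
\citet{CF07}. The pairs that we call merges are the elements of the
SE-closure of \citet{FTW15}, and our ``only if'' parts are condensed
versions of theirs.

\section{Preliminaries}

We fix a finite set $A$ of atoms. All sets of atoms are subsets of $A$,
and $\subset$ denotes proper inclusion.\footnote{Finiteness of $A$ is
implicit in \citet{FTW15}, where programs are finite. Over an infinite
$A$, no finite program has $\{(\emptyset,\emptyset)\}$ as its set of
SE- or UE-models.}
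A \emph{rule} has the form $H\la B,\neg C$, where the \emph{head} $H$,
the \emph{positive body} $B$ and the \emph{negative body} $C$ are sets
of atoms. It is a \emph{constraint} if $H=\emptyset$, in which case we
write $\bot$ for the head. A \emph{program} is a set of rules.

\begin{definition}
A rule $H\la B,\neg C$ is \emph{normal} if $|H|\le 1$,
\emph{dual-normal} if $H=\emptyset$ or $|B|\le 1$, and \emph{singular}
if it is both. A program has one of these properties if each of its
rules does.
\end{definition}

A set $Y$ is a \emph{model} of a program $P$ if no rule
$H\la B,\neg C$ of $P$ has $B\subseteq Y$ and
$(H\cup C)\cap Y=\emptyset$. The \emph{reduct} $P^Y$ contains $H\la B$
for each rule $H\la B,\neg C$ of $P$ with $C\cap Y=\emptyset$.

Pairs $(X,Y)$ with $X\subseteq Y\subseteq A$ are called
\emph{SE-interpretations}, and those with $X=Y$ are \emph{total}. Such
a pair is an \emph{SE-model} of $P$ if $Y$ is a model of $P$ and $X$ is
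a model of $P^Y$. It is a \emph{UE-model} if, in addition, $P$ has no
SE-model $(X',Y)$ with $X\subset X'\subset Y$. In particular, total
SE-models are UE-models. The two sets of pairs are denoted by $\SE(P)$
and $\UE(P)$.

We say that $(X,Y)$ \emph{violates} the rule $H\la B,\neg C$ if
\[
  B\subseteq X,\qquad H\cap X=\emptyset,\qquad C\cap Y=\emptyset .
\]
The definition of an SE-model then reads:
\begin{equation}\label{eq:se}
  (X,Y)\in\SE(P)\iff
  \text{neither $(X,Y)$ nor $(Y,Y)$ violates a rule of $P$.}
\end{equation}

\section{Expressibility of Dual-Normal Programs}

We first state the conditions that occur in the characterization and
prove the lemma. We then treat SE-models and UE-models in turn.

\subsection{Sets of SE-interpretations}

Let $\cS$ be a set of SE-interpretations. We call $(W,Z)$ a
\emph{merge} of $\cS$ if $(Z,Z)\in\cS$ and
\[
  W=X_1\cup\dots\cup X_k
  \quad\text{for some $k\ge 1$ and $(X_1,Y_1),\dots,(X_k,Y_k)\in\cS$
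  with all $Y_i\subseteq Z$.}
\]
In the next definition, the first and third notions are due to
\citet{EFPTW13} and the other two to \citet{FTW15}.

\begin{definition}
Consider the following conditions on $\cS$:
\begin{itemize}
\item[\rm(T)] if $(X,Y)\in\cS$, then $(Y,Y)\in\cS$;
\item[\rm(C)] if $(X,Y),(Z,Z)\in\cS$ and $Y\subseteq Z$, then
  $(X,Z)\in\cS$;
\item[\rm(HU)] if $(X,Z),(X',Z)\in\cS$, then $(X\cup X',Z)\in\cS$;
\item[\rm(U1)] if $(X,Y),(Z,Z)\in\cS$ and $Y\subset Z$, then
  $(Z',Z)\in\cS$ for some $Z'$ with $Y\subseteq Z'\subset Z$;
\item[\rm(U2)] there are no $(X,Z),(X',Z)\in\cS$ with
  $X\subset X'\subset Z$;
\item[\rm(Sp)] if $(W,Z)$ is a merge of $\cS$, then $(W,Z)\in\cS$, or
  $(Z',Z)\in\cS$ for some $Z'$ with $W\subseteq Z'\subset Z$.
\end{itemize}
The set $\cS$ is \emph{complete} if it satisfies {\rm(T)} and {\rm(C)},
\emph{closed under here-union} if it satisfies {\rm(HU)},
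\emph{UE-complete} if it satisfies {\rm(T)}, {\rm(U1)} and {\rm(U2)},
and \emph{splittable} if it satisfies {\rm(Sp)}.
\end{definition}

With any $\cS$ we associate the program
\[
  P[\cS]=\{\,r \mid r \text{ is a dual-normal rule that no member of
  $\cS$ violates}\,\}.
\]
By \eqref{eq:se}, $\cS\subseteq\SE(P[\cS])$ whenever $\cS$ satisfies
(T). The lemma limits what other SE-models there can be.

\begin{lemma}\label{lem:merge}
Let $(X,Z)$ be an SE-interpretation and $H\subseteq Z\setminus X$. If
$(X,Z)$ is an SE-model of those rules of $P[\cS]$ whose head is $H$ or
empty, then $\cS$ has a merge $(W,Z)$ with
$X\subseteq W\subseteq Z\setminus H$.
\end{lemma}

\begin{proof}
The pair $(Z,Z)$ violates the constraint
$\bot\la Z,\neg(A\setminus Z)$. By \eqref{eq:se}, this constraint is
not in $P[\cS]$, so some $(X',Y')\in\cS$ violates it. This means
$Z\subseteq X'\subseteq Y'\subseteq Z$, and thus $(Z,Z)\in\cS$.

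Likewise, for each $B\subseteq X$ with $|B|\le 1$, including
$B=\emptyset$, the pair $(X,Z)$ violates the dual-normal rule
$H\la B,\neg(A\setminus Z)$. Hence some $(X_B,Y_B)\in\cS$ violates it,
which gives $Y_B\subseteq Z$ and
$B\subseteq X_B\subseteq Z\setminus H$. Take $W=\bigcup_B X_B$.
\end{proof}

\subsection{SE-models and UE-models}

We begin with the necessity of the conditions on SE-models.

\begin{theorem}\label{thm:se-nec}
If $P$ is dual-normal, then $\SE(P)$ contains all its merges, is
complete, and is closed under here-union.
\end{theorem}

\begin{proof}
Let $(W,Z)$ be a merge of $\SE(P)$, formed from
$(X_1,Y_1),\dots,(X_k,Y_k)$, and suppose it violates a rule
$H\la B,\neg C$ of $P$. If $H=\emptyset$, then $(Z,Z)$ violates the
same rule. Otherwise $|B|\le 1$, so $B\subseteq X_i$ for some $i$, and
$(X_i,Y_i)$ violates the rule because $X_i\subseteq W$ and
$Y_i\subseteq Z$. Both are impossible, as these pairs are SE-models.
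Hence $(W,Z)\in\SE(P)$ by \eqref{eq:se}. The pairs required by (C) and
(HU) are merges with $k=1$ and $k=2$, and (T) is immediate from
\eqref{eq:se}.
\end{proof}

For the converse, we apply the lemma with the largest possible head.

\begin{theorem}\label{thm:se-suf}
If $\cS$ is complete and closed under here-union, then the dual-normal
program $P[\cS]$ satisfies $\SE(P[\cS])=\cS$.
\end{theorem}

\begin{proof}
By (T), $\cS\subseteq\SE(P[\cS])$. If $(X,Z)\in\SE(P[\cS])$, then
Lemma~\ref{lem:merge} with $H=Z\setminus X$ shows that $(X,Z)$ is
itself a merge of $\cS$, formed from some pairs $(X_i,Y_i)$. Each
$(X_i,Z)$ is in $\cS$ by (C), and so $(X,Z)\in\cS$ by (HU).
\end{proof}

Next we consider UE-models, again starting with necessity.

\begin{theorem}\label{thm:ue-nec}
If $P$ is dual-normal, then $\UE(P)$ is UE-complete and splittable.
\end{theorem}

\begin{proof}
Conditions (T) and (U2) follow from \eqref{eq:se} and the definition of
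UE-models. Let $(W,Z)$ be a merge of $\UE(P)$. If $W=Z$, it is in
$\UE(P)$ by the definition of a merge. Otherwise it is an SE-model by
Theorem~\ref{thm:se-nec}, so there is a maximal $Z'$ with
$W\subseteq Z'\subset Z$ and $(Z',Z)\in\SE(P)$. Then
$(Z',Z)\in\UE(P)$, which proves (Sp). Condition (U1) is the case of the
merge $(Y,Z)$ formed from the single pair $(Y,Y)$.
\end{proof}

For the converse, heads with at most one atom are enough.

\begin{theorem}\label{thm:ue-suf}
If $\cU$ is UE-complete and splittable, then the singular program $Q$
consisting of the normal rules of $P[\cU]$ satisfies $\UE(Q)=\cU$.
\end{theorem}

\begin{proof}
By (T), $\cU\subseteq\SE(Q)$. Lemma~\ref{lem:merge} with $H=\emptyset$
shows that every total SE-model of $Q$ is in $\cU$. So $\cU$ and
$\UE(Q)$ have the same total pairs.

Let $(X,Z)\in\SE(Q)$ be non-total, and pick $a\in Z\setminus X$.
Lemma~\ref{lem:merge} with $H=\{a\}$ gives a merge $(W,Z)$ of $\cU$
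with $X\subseteq W\subset Z$. By either alternative of (Sp),
\begin{equation}\label{eq:above}
  (Z',Z)\in\cU\quad\text{for some $Z'$ with } X\subseteq Z'\subset Z .
\end{equation}
If $(X,Z)\in\UE(Q)$, then $X=Z'$ because $(Z',Z)\in\SE(Q)$, and so
$(X,Z)\in\cU$. If $(X,Z)\notin\UE(Q)$, there is $(X',Z)\in\SE(Q)$ with
$X\subset X'\subset Z$. Applying \eqref{eq:above} to $(X',Z)$ gives
$(Z'',Z)\in\cU$ with $X\subset Z''\subset Z$, and so
$(X,Z)\notin\cU$ by (U2).
\end{proof}

Singular programs are dual-normal, and both $P[\cS]$ and $Q$ use only
atoms of $A$. Theorems~\ref{thm:se-nec}--\ref{thm:ue-suf} therefore
prove the whole characterization.

We close with a consequence of the stronger form of
Theorem~\ref{thm:ue-suf}. A set $Y$ is an \emph{answer set} of $P$ if
it is a minimal model of $P^Y$. Two programs are \emph{uniformly
equivalent} if they have the same answer sets whenever the same facts
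$a\la{}$ are added to both. For finite programs, this holds exactly
when their UE-models coincide~\citep{EF03}. Theorems~\ref{thm:ue-nec}
and~\ref{thm:ue-suf} thus give the following.

\begin{corollary}\label{cor:singular}
Every dual-normal program is uniformly equivalent to a singular program
over the same atoms.
\end{corollary}

\citet{EFTW04} showed that disjunction can always be eliminated under
uniform equivalence. The corollary says that this can be done without
leaving the class of dual-normal programs. It has no counterpart for
SE-models. To see this, take the program
\[
  R=\{\,a\vee b\la{};\ \ \bot\la\neg c;\ \ a\la c;\ \ b\la c\,\}
\]
of \citet{FTW15}, whose SE-models are $(a,abc)$, $(b,abc)$, $(ab,abc)$
and $(abc,abc)$. Its UE-models are the last two pairs, and these are
also the UE-models of the singular program
$\{a\la{};\ b\la{};\ \bot\la\neg c\}$. But the reducts of a normal
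program are Horn, so a normal program with the SE-models $(a,abc)$ and
$(b,abc)$ also has the SE-model $(\emptyset,abc)$.

\section{Conclusions}

We derived the SE- and UE-characterizations of dual-normal programs
from one lemma about the rules that a set of SE-interpretations does
not violate. The proof also shows that singular and dual-normal
programs have the same expressive power with respect to UE-models,
although they differ with respect to SE-models.

The argument gives no useful bound on program size. Like the programs
built by \citet{FTW15}, ours can have exponentially many rules. A
natural question for future work is how large the singular program in
Corollary~\ref{cor:singular} must be relative to the given dual-normal
program.

\end{document}
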